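\documentclass{amsart}

\usepackage{amsfonts,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem:main}{Main Theorem}

\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\diag}{diag}

\title{Random pseudo-Anosov homeomorphisms do not arise from Penner's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, outside an event of exponentially small probability, no power of a random mapping class arises from Penner's construction. We also answer a question of Shin and Strenner: Galois conjugates on the unit circle are not the only obstruction to the construction, even if one may pass to branched covers and quotients.
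\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected, oriented surface of finite type, and let $A$ and $B$ be multicurves that fill $S$. Penner \cite{Pen} proved that a product of positive Dehn twists in components of $A$ and negative Dehn twists in components of $B$ is pseudo-Anosov as soon as every component occurs. We call such a mapping class {\em Penner}, and say that $f$ {\em has a Penner power} if $f^k$ is Penner for some $k>0$. Two pseudo-Anosov homeomorphisms, possibly of different surfaces, are {\em commensurable} if they have positive powers with a common lift to a finite branched cover of both surfaces (punctures being treated as marked points).

Penner conjectured that every pseudo-Anosov has a Penner power. Shin--Strenner \cite{SS} disproved this on every surface of {\em complexity} at least two, that is, whenever a pants decomposition has at least two curves. They showed that the stretch factor $\lambda(f)$ of a map with a Penner power has no Galois conjugate on the unit circle, and they asked whether the converse holds \cite[Question 1.1]{SS}. They also suggested that Penner maps might be rare \cite[Section 3]{SS}, and the question of whether a typical pseudo-Anosov comes from the construction was raised again by Baik--Choi--Kim \cite{BCK}. We answer both questions in the negative.

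\begin{theorem:main}
Let $S$ have complexity at least two.
\begin{enumerate}
\item Let $w_n$ be a random walk on $\Mod(S)$ whose step distribution has finite support generating $\Mod(S)$ as a semigroup. There is $c>0$ so that, for all large $n$, with probability at least $1-e^{-cn}$ the class $w_n$ is pseudo-Anosov and has no Penner power.
\item There are curves $a,b$ on $S$ so that, for all large $m$, the pseudo-Anosov $T_a^mT_b^m$ has quadratic stretch factor and no Penner power.
\item If $S$ is closed of genus $5$, there are multicurves $A,B$ so that, for all large $m$, the pseudo-Anosov $T_A^mT_B^m$ has totally real stretch factor and is not commensurable with any Penner map.
\end{enumerate}
\end{theorem:main}

Other pseudo-Anosovs with no Penner power were found by Verberne \cite{Ver} and Dehornoy--Liechti \cite{DL}. These, like all the published examples in complexity at least two that we know of, are detected by a conjugate on the unit circle. On the four-punctured sphere the conjecture also fails, but there it becomes true once half-twists are allowed \cite[Appendix]{SS}.

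Here is an outline of the proof. The guiding idea is taken from Leininger--Reid \cite{LR}, who recognize the twisting curves in a product of high powers of Dehn twists as cylinders in the invariant flat metric, and deduce that any branched covering must respect them. We use this to test for a Penner factorization instead of a covering. We first show that each single twist of a Penner word leaves a trace in the flat metric, an annulus that we call a strip. It follows that the axis of a Penner map in the curve graph is cut into pieces of a common length $D$, each folded onto the next by a multitwist, with alternating signs. A closing argument shows that $D$ is large if the axis follows that of a Shin--Strenner example for a long time. Random axes do follow such an example but have few long folds, which gives (1). The device of comparing a random axis with one fixed axis is used in a similar way by Gadre--Maher \cite{GM}. In (2) the high twisting forces every fold to be positive. In (3) there are no strips of one of the two signs, and this persists in covers.

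\section{Curves, axes, and random walks}

Except in Section~\ref{S:flat}, $S$ has complexity at least two. A constant is {\em uniform} if it depends only on $S$, and {\em close} means within a uniform (Hausdorff) distance.

The curve graph $\C(S)$, with its metric $d$, is hyperbolic, and a mapping class $f$ has stable translation length $\tau(f)>0$ exactly when it is pseudo-Anosov \cite{MM}. In that case we choose a unit speed geodesic $\ax_f\colon\R\to\C(S)$ from the repelling to the attracting fixed point (see \cite{Bow}), and use the same one for all positive powers of $f$. We use the following consequences of hyperbolicity without comment. Geodesics with close endpoints are close at corresponding parameters. Nearest point projection to a geodesic increases distances by at most a uniform additive constant. If the projections of $x$ and $y$ are farther apart than a uniform constant, then $[x,y]$ has a subsegment close to the segment between them. Finally, $f^k(\ax_f(s))$ is close to $\ax_f(s+k\tau(f))$ for all $k$ and $s$.

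A pseudo-Anosov $f$ with stretch factor $\lambda$ is affine for a unit area half-translation structure $X_f$, with derivative $\pm\diag(\lambda,\lambda^{-1})$ in preferred coordinates $(\xi,\eta)$. This structure is unique up to the action of the matrices $\diag(e^t,e^{-t})$. For a curve $\alpha$, let $p(\alpha)$ and $q(\alpha)$ be its intersection numbers with the measured foliations $|d\xi|$ and $|d\eta|$, and set
\[ \ell^f_t(\alpha)=e^{-t}p(\alpha)+e^tq(\alpha). \]
Up to a factor of $\sqrt2$, this is the flat length of $\alpha$ along the Teichm\"uller axis. It attains its minimum $2\sqrt{p(\alpha)q(\alpha)}$ at the {\em balance time} $t(\alpha)=\frac12\log(p(\alpha)/q(\alpha))$. Since $\ell^f_{t+\log\lambda}(f(\alpha))=\ell^f_t(\alpha)$, the curves with $\min_t\ell^f_t$ below a given bound form finitely many $\langle f\rangle$--orbits.

Masur--Minsky \cite[Theorems 2.3 and 2.6]{MM} proved that the curves of bounded length along a Teichm\"uller geodesic form a uniform unparameterized quasi-geodesic. We use this in the following form.

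\begin{proposition}\label{P:MM}
There are uniform constants $R\ge2$ and $K$ with the following property. For every pseudo-Anosov $f$ and every $t$, some curve $\alpha$ has $\ell^f_t(\alpha)\le R$. Moreover, there is a nondecreasing function $s\colon\R\to\R$ so that $\ell^f_t(\alpha)\le R$ implies $d(\alpha,\ax_f(s(t)))\le K$.
\end{proposition}

By Klarreich's theorem \cite{Kla}, $\partial\C(S)$ and $\mathcal{PMF}$ induce the same topology on the filling, uniquely ergodic foliations. Continuity of the intersection number and compactness of $\mathcal{PMF}$ then give the next statement.

\begin{proposition}\label{P:Kla}
Let $h,f^{(1)},f^{(2)},\ldots$ be pseudo-Anosov, and suppose the attracting and repelling fixed points of $f^{(n)}$ converge in $\partial\C(S)$ to those of $h$. The structures $X_{f^{(n)}}$ can be chosen so that $\ell_t^{f^{(n)}}(\alpha)/\ell_t^h(\alpha)\to1$, uniformly over all curves $\alpha$ and all $t$ in any bounded interval.
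\end{proposition}

Let $E(h)$ be the stabilizer of the pair of fixed points of a pseudo-Anosov $h$. The following is due to Bestvina--Fujiwara \cite[Propositions 6 and 11]{BF}.

\begin{proposition}\label{P:WPD}
The group $\langle h\rangle$ has finite index in $E(h)$. For every $C$ there is $W>0$ so that if $g\in\Mod(S)$, $d(x,y)\ge W$, and $x,y,g(x),g(y)$ all lie within $C$ of $\ax_h$, then $g\in E(h)$.
\end{proposition}

A {\em positive} (or {\em negative}) {\em multitwist} is a nonempty product of positive (or negative) Dehn twists in disjoint curves.

\begin{lemma}\label{L:sign}
Given a curve $c$ and $g\in\Mod(S)$, there are only finitely many $m>0$ for which $T_c^mg$ is a negative multitwist.
\end{lemma}

\begin{proof}
Choose a finite set $\mathcal B$ of curves disjoint from $c$, including $c$, so that every curve other than $c$ intersects a member of $\mathcal B$. Let $\mathcal B'$ be a finite set of curves that fills $S$. Suppose $\theta=T_c^mg=\prod_\delta T_\delta^{-n_\delta}$ with all $n_\delta>0$. For $\beta\in\mathcal B$ we have $\theta^{-1}(\beta)=g^{-1}(\beta)$, so by \cite[Proposition 3.4]{FM},
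\[ \sum_\delta n_\delta\, i(\delta,\beta)\,i(\delta,\beta')\le i(g^{-1}(\beta),\beta')+i(\beta,\beta')\qquad(\beta'\in\mathcal B'). \]
The right side does not depend on $m$. Hence the pairs $(\delta,n_\delta)$ with $\delta\ne c$ lie in a finite set, and $\theta=T_c^{-n}\theta'$ with $n\ge0$ and $\theta'$ in a finite set. The equation $T_c^{m+n}=\theta'g^{-1}$ now bounds $m$.
\end{proof}

Two geodesics in $\C(S)$ have an {\em $(L,C)$--match} if they contain subsegments of length at least $L$, one of which has a $\Mod(S)$--translate within Hausdorff distance $C$ of the other. A geodesic has an {\em $(L,C)$--self-match} if it contains two disjoint such subsegments. Fix a vertex $o$, and a geodesic $[o,g(o)]$ for each $g\in\Mod(S)$. Let $w_n$ be as in the Main Theorem. An event is {\em negligible} if its probability is at most $e^{-cn}$ for some $c>0$ and all large $n$.

\begin{proposition}\label{P:walk}
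There are $V>0$ and a uniform $K_0$ so that the following hold.
\begin{enumerate}[(i)]
\item For each $\epsilon>0$, outside a negligible event both $d(o,w_n(o))$ and $\tau(w_n)$ lie between $(1-\epsilon)Vn$ and $(1+\epsilon)Vn$.
\item For each $C\ge K_0$ there are $c_1,c_2>0$ so that, for every geodesic $I$ of length $L$ and all $n$ and $s$, the probability that a translate of $I$ lies within $C$ of the subsegment of $[o,w_n(o)]$ with parameters $[s,s+L]$ is at most $c_1e^{-c_2L}$.
\item For each pseudo-Anosov $h$ and each $L$, the probability that the middle half of $[o,w_n(o)]$ has an $(L,K_0)$--match with $\ax_h$ tends to $1$.
\end{enumerate}
\end{proposition}

Part (i) is contained in the large deviation theorems of Boulanger--Mathieu--Sert--Sisto \cite{BMSS}. Parts (ii) and (iii) are Propositions 10.1 and 10.4 of Maher--Sisto \cite{MS}, the first of which goes back to Calegari--Maher \cite{CM}. They apply because the action on $\C(S)$ is acylindrical \cite{Bow}. Part (iii) is worded in \cite{MS} for $h$ in the support of the step distribution; the proof there needs only that $h$ lie in the semigroup generated by the support. The next lemma follows by an argument of Maher--Tiozzo \cite{MT}.

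\begin{lemma}\label{L:self}
For all $\epsilon,C>0$, the event that $[o,w_n(o)]$ has an $(\epsilon n,C)$--self-match is negligible.
\end{lemma}

\begin{proof}
Suppose there is such a self-match. The steps are bounded, so some $w_j(o)$ with $0\le j\le n$ projects to within a bounded distance of a point separating the two subsegments. For large $n$, a subsegment of $[o,w_j(o)]$ of length $\lfloor\epsilon n/2\rfloor$ then has a translate within a bounded distance of an equally long subsegment of $[o,w_j^{-1}w_n(o)]$. We may take both to begin at vertices, so there are $O(n^3)$ choices for $j$ and the two initial parameters. Since $w_j$ and $w_j^{-1}w_n$ are independent, Proposition~\ref{P:walk}(ii) bounds the probability of each choice by $c_1e^{-c_2\lfloor\epsilon n/2\rfloor}$.
\end{proof}

\section{Euclidean cone metrics and strips}\label{S:flat}

In this section there is no restriction on the complexity of $S$. Consider the open quadrants $Q_+=\{\xi>0,\eta>0\}$ and $Q_-=\{\xi>0,\eta<0\}$. Let $\Gamma$ be a biinfinite polygonal line whose edge vectors lie in $Q_+$, invariant under translation by $w=(p,q)\in Q_+$. Let $u$ be a vector so that
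\[ u\in Q_-\quad\mbox{and}\quad u+w\in Q_-, \]
and let $\Omega$ be the open region between $\Gamma$ and $\Gamma+u$. An {\em ascending strip} in a half-translation surface is a map from $\Omega/\langle w\rangle$ to the complement of the cone points and punctures which has the form $z\mapsto\pm z+\mathrm{const}$ in preferred coordinates. It need not be injective. A {\em descending strip} is defined by interchanging $Q_+$ and $Q_-$. Positive diagonal matrices preserve both notions, and a reflection exchanges them.

\begin{lemma}\label{L:strip}
Let $\Omega$ be the region defining an ascending strip.
\begin{enumerate}[(i)]
\item The area of $\Omega/\langle w\rangle$ exceeds $pq$, and $\Omega$ contains a line parallel to $w$.
\item Suppose $e_1,e_2,e_3,e_4,e_1+w$ are segments with disjoint interiors that cross $\Omega$, in this order in the direction of $w$. Then we cannot have both
\[ \max_{e_1}\xi<\min_{e_2}\xi\quad\mbox{and}\quad\max_{e_3}\eta<\min_{e_4}\eta. \]
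\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=(x,-y)$, so that $x>0$ and $y>q$. The area is $|\det(w,u)|=py+qx>pq$. Modulo $w$, two points of $\Gamma$ differ by a vector in $[0,p]\times[0,q]$, so $\det(w,\cdot)$ varies by at most $pq$ on $\Gamma$. Some level set of this function therefore separates $\Gamma$ from $\Gamma+u$. This proves (i).

For (ii), let $P_j\in\Gamma$ and $P_j'\in\Gamma+u$ be the endpoints of $e_j$. Both coordinates increase along both lines. The first inequality gives
\[ \xi(P_1'-u)<\xi(P_1')<\xi(P_2)\le\xi(P_3). \]
As $P_1'-u$ and $P_3$ lie on $\Gamma$, this and the second inequality give
\[ \eta(P_1'-u)<\eta(P_3)<\eta(P_4')\le\eta(P_1'+w). \]
Thus $\eta(u+w)>0$, contrary to $u+w\in Q_-$.
\end{proof}

\subsection{The flat metric of a Penner map}

Let $A$ and $B$ fill $S$. We may assume that no two components are isotopic, and we call the components {\em labels}. Write a Penner map as $f=\sigma_1\cdots\sigma_N$, where $\sigma_j=T_{c_j}$ if $c_j\in A$ and $\sigma_j=T_{c_j}^{-1}$ if $c_j\in B$. As in \cite[Section 4]{LR}, extend $c_j$ and $\sigma_j$ periodically to $j\in\Z$, and define
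\[ f_0=1,\qquad f_j=f_{j-1}\sigma_j,\qquad \gamma_j=f_j(c_j)=f_{j-1}(c_j). \]
Let $t_j=t(\gamma_j)$ be the balance time in $X_f$. Since $f_{j+N}=ff_j$, we have $t_{j+N}=t_j+\log\lambda(f)$.

\begin{proposition}\label{P:Penner}
With this notation:
\begin{enumerate}[(i)]
\item $\gamma_j$ is the core of an embedded strip in $X_f$, descending if $c_j\in A$ and ascending if $c_j\in B$, and $\ell^f_{t_j}(\gamma_j)<2$;
\item for each label $c$, $p(f_j(c))$ is nondecreasing and $q(f_j(c))$ is nonincreasing in $j$;
\item if $j<k$ and $i(c_j,c_k)\ne0$, then $t_j<t_k$.
\end{enumerate}
\end{proposition}

The proof realizes Penner's pair of train tracks \cite{Pen} geometrically, by replacing the rectangles in Thurston's construction \cite{Thu} with parallelograms. The basic move resembles the staircase moves of \cite{DU}.

\begin{proof}
The cell structure dual to $A\cup B$ has a square for each point of $A\cap B$, and the punctures are among its vertices. Let $x,y$ be positive vectors indexed by the labels, and put
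\[ z_a=(x_a,y_a)\in Q_+\quad(a\in A),\qquad z_b=(x_b,-y_b)\in Q_-\quad(b\in B). \]
Identify the square at a point of $a\cap b$, preserving orientation, with the parallelogram spanned by $z_a$ and $z_b$, so that the sides crossed by $a$ are parallel to $z_a$. This identification is unique up to sign, and we obtain a half-translation structure $X(x,y)$ on $S$. A complementary $2k$--gon of $A\cup B$ gives a vertex of angle $k\pi$, so the angle $\pi$ occurs only at punctures.

The parallelograms along a label $c$ form an annulus with embedded interior. It is the quotient of the region between polygonal lines $\Gamma$ and $\Gamma+z_c$ by the translation
\[ w_c=\sum_{c'}i(c,c')z_{c'}, \]
and the edge vectors of $\Gamma$ are the terms of this sum. The core $\Gamma+z_c/2$ is monotone in both coordinates, hence topologically transverse to both foliations. It therefore realizes the intersection numbers of $c$ with $|d\xi|$ and $|d\eta|$, and these are the absolute values of the coordinates of $w_c$.

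Let $U_c$ be the matrix that adds $\sum_{c'}i(c,c')x_{c'}$ to the coordinate $x_c$ and fixes the others. Passing from $(x,y)$ to $(U_cx,U_c^{-1}y)$ replaces $z_c$ by $z_c+w_c$ and changes no other vector. Suppose $U_c^{-1}y$ is positive. Then the annulus along $c$ is a strip, of the type stated in (i). Moreover $\Gamma+z_c+w_c=\Gamma+z_c$, so we have merely cut the same annulus into parallelograms along transversals that wind once more around it. This gives an isomorphism
\[ X(U_cx,U_c^{-1}y)\longrightarrow X(x,y) \]
which, as a homeomorphism of $S$, is a Dehn twist in $c$. Its handedness is given by the sign of $\det(w_c,z_c)$, which is positive on $A$ and negative on $B$. The set of Penner maps does not depend on which handedness is called positive, so we may take this twist to be $T_c$ on $A$ and $T_c^{-1}$ on $B$.

Since every label occurs and $A\cup B$ is connected, the nonnegative integer matrices $U_{c_N}\cdots U_{c_1}$ and $U_{c_1}\cdots U_{c_N}$ are primitive. Let $x^0$ and $y^N$ be positive eigenvectors of the first and second, with eigenvalues $\lambda,\lambda'>1$. The recursions
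\[ x^j=U_{c_j}x^{j-1},\qquad y^{j-1}=U_{c_j}y^j \]
define positive vectors for all $j\in\Z$, with $x^{j+N}=\lambda x^j$ and $y^{j+N}=y^j/\lambda'$. By the last paragraph, $f_j$ is represented by an isomorphism $X(x^j,y^j)\to X(x^0,y^0)$. Taking $j=N$, we see that $f$ is affine on $X(x^0,y^0)$ with derivative $\pm\diag(\lambda,1/\lambda')$, and $\lambda=\lambda'$ because area is preserved. After scaling $x^0$ and $y^0$ we thus have $X_f=X(x^0,y^0)$, and
\[ p(f_j(c))=\sum_{c'}i(c,c')x^j_{c'},\qquad q(f_j(c))=\sum_{c'}i(c,c')y^j_{c'}. \]

The strip in (i) is the image under $f_{j-1}$ of the annulus along $c_j$. Its area is at most $1$, so Lemma~\ref{L:strip}(i) gives $p(\gamma_j)q(\gamma_j)<1$, which completes the proof of (i). The coordinates of $x^j$ are nondecreasing in $j$ and those of $y^j$ are nonincreasing, which gives (ii). Under the hypothesis of (iii),
\[ p(\gamma_k)\ge x^k_{c_j}\ge x^j_{c_j}>p(\gamma_j),\qquad q(\gamma_j)\ge y^j_{c_k}\ge y^{k-1}_{c_k}>q(\gamma_k), \]
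so $t_j<t_k$.
\end{proof}

\subsection{High powers of two multitwists}\label{S:Thurston}

We recall Thurston's construction \cite{Thu}. Let $A$ and $B$ fill $S$, and let $T_A$ and $T_B$ be the products of the positive twists in their components. Let $(v_c)$ be a positive eigenvector of the matrix $(i(c,c'))_{c,c'\in A\cup B}$, with eigenvalue $\nu$. Make the square at each point of $a\cap b$ into a rectangle of height $v_a$ and width $v_b$, crossed horizontally by $a$. On the resulting flat surface $Y$, with coordinates $(x,y)$, the maps $T_A$ and $T_B$ are affine with derivatives $\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-\nu&1\end{smallmatrix}\right)$.

Suppose $m\nu>2$, and define $\epsilon\in(0,1)$ by $\epsilon+\epsilon^{-1}=m\nu$. The derivative of $F_m=T_A^mT_B^m$ is $-H^2$, where
\[ H=\begin{pmatrix}m\nu&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&m\nu\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \]
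In the coordinates
\begin{equation}\label{E:coords}
\xi=x-\epsilon y,\qquad \eta=y-\epsilon x,
\end{equation}
$H$ becomes $\diag(\epsilon^{-1},\epsilon)$. So $F_m$ is pseudo-Anosov, $X_{F_m}$ is given by \eqref{E:coords} up to scale, and its stretch factor $\lambda=\epsilon^{-2}$ satisfies
\begin{equation}\label{E:trace}
\lambda+\lambda^{-1}=m^2\nu^2-2.
\end{equation}

\begin{proposition}\label{P:no strip}
Suppose that every vertex of the rectangles of $Y$ is a cone point. Suppose also that every nonsingular closed geodesic of $Y$ which is neither horizontal nor vertical has four crossings with sides of rectangles that are, in cyclic order, with a vertical, a vertical, a horizontal, and a horizontal side. Then $X_{F_m}$ has no ascending strip when $m$ is large.
\end{proposition}

\begin{proof}
Let $v_-$ and $v_+$ be the least and greatest of the $v_c$, and take $m$ so large that $(1-\epsilon^2)v_->4\epsilon v_+$. Suppose there is an ascending strip, with data $\Omega$ and $w$.

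In the coordinates $(x,y)$, the directions in $Q_+$ are those of slope between $\epsilon$ and $\epsilon^{-1}$. Since $H(2,m\nu)=(m\nu,2)$, the slopes in $[2/(m\nu),m\nu/2]$ form a fundamental domain for the action of $H$ on these directions. Each power of $H$ is, up to sign, the derivative of an affine homeomorphism $Y'\to Y$, where $Y'$ is either $Y$ or $Y$ rotated through a right angle. Both choices of $Y'$ satisfy the hypotheses. Pulling the strip back to $Y'$, again equipped with the coordinates \eqref{E:coords}, we may assume that the slope $\kappa$ of $w$ lies in the fundamental domain. That is,
\[ \epsilon\kappa\le\tfrac12(1+\epsilon^2)\quad\mbox{and}\quad\epsilon\kappa^{-1}\le\tfrac12(1+\epsilon^2). \]

The line in Lemma~\ref{L:strip}(i) maps to a nonsingular closed geodesic. The strip contains no vertex, so each crossing of this line with a side extends to a segment that crosses $\Omega$ and maps into that side. These segments have disjoint interiors and length at most $v_+$. By hypothesis we can choose $e_1,\ldots,e_4$ among them, ordered as in Lemma~\ref{L:strip}(ii), with $e_1,e_2$ vertical and $e_3,e_4$ horizontal. A vector $(x,y)$ from a point of $e_1$ to a point of $e_2$ has $x\ge v_-$ and $y\le\kappa x+2v_+$. Its $\xi$--coordinate is therefore
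\[ x-\epsilon y\ge\tfrac12(1-\epsilon^2)v_--2\epsilon v_+>0. \]
Symmetrically, every vector from $e_3$ to $e_4$ has positive $\eta$--coordinate. This contradicts Lemma~\ref{L:strip}(ii).
\end{proof}

\section{Axes of Penner maps}

The {\em span} of a Penner factorization is the diameter of $A\cup B$ in $\C(S)$. We say that $f$ is Penner of span $D$ if it has a factorization with that span. Conjugates of $f^{\pm1}$ are then also Penner of span $D$. The two propositions of this section treat large and small span, respectively.

\begin{proposition}\label{P:folds}
There is a uniform $K_1\ge5$ with the following property. If $f$ is Penner of span $D\ge K_1$, there are numbers $s_k$ $(k\in\Z)$, tending to $\pm\infty$ with $k$ and satisfying $0\le s_{k+1}-s_k\le2D$, and multitwists $\theta_k$, positive for odd $k$ and negative for even $k$, so that
\[ d\big(\theta_k(\ax_f(s_k-r)),\ax_f(s_k+r)\big)\le K_1\qquad\mbox{for all }0\le r\le D. \]
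\end{proposition}

\begin{proof}
Divide $\Z$ into maximal intervals on which the labels $c_j$ stay in $A$ or stay in $B$. Number these consecutively, with the $A$--intervals odd, and let $j_k$ be the last index of the $k$th. Put $g_k=f_{j_k}$ and $\theta_k=g_kg_{k-1}^{-1}$. Then $\theta_k$ is conjugate to $g_{k-1}^{-1}g_k$, which is a multitwist of the required sign.

Choose $a\in A$ and $b\in B$ with $d(a,b)=D$. Set $\alpha_k=g_k(a)$ for odd $k$ and $\alpha_k=g_k(b)$ for even $k$. In either case $g_k$ may be replaced by $g_{k-1}$, and hence
\[ d(\alpha_k,\alpha_{k+1})=D,\qquad\theta_k(\alpha_k)=\alpha_k,\qquad\theta_k(\alpha_{k-1})=\alpha_{k+1}. \]
Also $d(\alpha_k,\gamma_{j_k})\le1$. By Propositions~\ref{P:MM} and~\ref{P:Penner}(i), $\alpha_k$ is within $K+1$ of $\ax_f(s_k)$, where $s_k=s(t_{j_k})$.

Since $D\ge5$, each component of $A$ intersects each component of $B$, so $s_k$ is nondecreasing by Proposition~\ref{P:Penner}(iii). Thus $|s_{k+1}-s_k-D|\le2K+2$, and $s_k\to\pm\infty$ because $f$ shifts the sequence $\{\alpha_k\}$. For $0\le r\le D$, the geodesics $\theta_k(\ax_f(s_k-r))$ and $\ax_f(s_k+r)$ both begin close to $\alpha_k$ and end close to $\alpha_{k+1}$. The proposition follows for a suitable uniform $K_1\ge2K+2$.
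\end{proof}

\begin{proposition}\label{P:closing}
Let $h$ be a pseudo-Anosov with no Penner power. For all $C$ and $D\ge3$ there is $L$ so that, if $f$ is Penner of span at most $D$, then $\ax_f$ and $\ax_h$ have no $(L,C)$--match.
\end{proposition}

\begin{proof}
Suppose $f^{(n)}$ is Penner of span at most $D$ and that its axis has an $(n,C)$--match with $\ax_h$. Conjugate $f^{(n)}$ so that its axis follows $\ax_h$ along a long segment centered a bounded distance from $\ax_h(0)$, and invert it if necessary so that the orientations agree. Then Proposition~\ref{P:Kla} applies. For every $T$, if $n$ is large then $f=f^{(n)}$ satisfies
\begin{equation}\label{E:compare}
\tfrac12\,\ell^h_t\le\ell^f_t\le2\,\ell^h_t
\end{equation}
for $|t|\le T$. We use the notation of Proposition~\ref{P:Penner} for these maps, suppressing $n$.

Only finitely many curves have $\ell^h_t\le2R$ for some $t\in[0,\log\lambda(h)]$, and $\tau(h)>0$. So there is $\Delta>0$ for which
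\begin{equation}\label{E:Delta}
\ell^h_t(\alpha)\le2R,\quad\ell^h_{t'}(\alpha')\le2R,\quad|t-t'|\ge\Delta\quad\Longrightarrow\quad d(\alpha,\alpha')>D+4K.
\end{equation}
A {\em run} is a finite interval of indices $j$, for one of the maps $f^{(n)}$, on which consecutive times $t_j$ differ by less than $\Delta$, and so that \eqref{E:compare} holds on the convex hull of these times. Its {\em extent} is the length of this convex hull, and its labels are the $c_j$ with $j$ in the interval. A subinterval of a run is a run.

\medskip\noindent{\bf Claim.} There are runs of arbitrarily large extent.
\medskip

Fix $T>\Delta$ and take $n$ so that \eqref{E:compare} holds on $[-T,T]$. No interval $[t,t+\Delta]\subset[-T,T]$ lies between two consecutive times $t_j$ and $t_{j+1}$. If one did, choose curves with $\ell^f_t(\alpha)\le R$ and $\ell^f_{t+\Delta}(\alpha')\le R$. Proposition~\ref{P:MM} and \eqref{E:Delta} would give
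\[ d(\gamma_j,\gamma_{j+1})\ge s(t+\Delta)-s(t)-2K\ge d(\alpha,\alpha')-4K>D, \]
whereas $d(\gamma_j,\gamma_{j+1})=d(c_j,c_{j+1})\le D$. Now let $j''$ be the least index with $t_{j''}\ge T-\Delta$, and let $j'<j''$ be the greatest with $t_{j'}\le-T+\Delta$. Each step from $j'$ to $j''$ meets $[-T+\Delta,T-\Delta]$, so it has length less than $\Delta$. Thus $[j',j'']$ is a run of extent at least $2T-2\Delta$, proving the claim.

\medskip
The number of labels is at most twice the complexity of $S$. Hence there is a least $k$ for which runs with exactly $k$ labels have unbounded extent. Choose $E>0$ larger than the extent of every run with fewer than $k$ labels. Consider a run with $k$ labels and very large extent. Its labels fill $S$. Indeed, if they were all disjoint from a curve $\delta$, then $f_j(\delta)$ would be constant along the run and disjoint from every $\gamma_j$ in it, contrary to \eqref{E:Delta}.

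Starting at its first index, cut the run into consecutive pieces, each minimal with extent at least $E$, and discard the remainder. Each piece uses all $k$ labels and has extent less than $E+\Delta$. In particular, the number of pieces is as large as we wish.

Let $j$ be the last index of a piece other than the final one, and let $c$ be one of the $k$ labels. There are $j_-\le j<j_+$ with $c_{j_\pm}=c$ and $|t_{j_\pm}-t_j|\le E+2\Delta$. By Proposition~\ref{P:Penner}(i) and (ii),
\[ \ell^f_{t_j}(f_j(c))\le e^{-t_j}p(\gamma_{j_+})+e^{t_j}q(\gamma_{j_-})\le2e^{E+2\Delta}. \]
Let $\Phi$ be the finite set of curves with $\ell^h_t\le4e^{E+2\Delta}$ for some $t\in[0,\log\lambda(h)]$. By \eqref{E:compare}, there is an integer $n_j$ so that $h^{-n_j}f_j$ sends all $k$ labels into $\Phi$.

A filling collection of curves has finite stabilizer, and finite subgroups of $\Mod(S)$ have bounded order. So the number of mapping classes that send the $k$ labels into $\Phi$ is bounded independently of the run. If there are enough pieces, two of these indices $j<j'$ satisfy $h^{-n_j}f_j=h^{-n_{j'}}f_{j'}$, and then
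\[ h^{n_{j'}-n_j}=f_j\,(\sigma_{j+1}\cdots\sigma_{j'})\,f_j^{-1}. \]
The word in parentheses uses exactly the $k$ labels of the run, and these fill, so it is Penner. In particular $n_{j'}\ne n_j$, and $h$ has a Penner power. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

For parts (1) and (2), fix a pseudo-Anosov $h$ on $S$ with no Penner power. One exists by the Main Theorem of \cite{SS}.

\subsection{Random mapping classes}

\begin{proof}[Proof of part (1)]
Let $V$ be as in Proposition~\ref{P:walk}, let $J\ge\max\{1,V\}$ bound the distances $d(w_j(o),w_{j+1}(o))$, and put $\kappa=V/(100J)$. Let $C$ be a uniform constant large enough for all the matches produced below. After discarding a negligible event, we may assume that $\tau=\tau(w_n)\ge0.98Vn$. In particular $w_n$ is pseudo-Anosov. Write $\ax$ for its axis, and let $\ax(u_j)$ be a nearest point to $w_j(o)$. Then $u_n-u_0$ differs from $\tau$ by a uniformly bounded amount.

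An {\em $M$--block} is an interval $[jM,(j+1)M]\subset[0,n]$ with $j\in\Z$. Its geodesic is the translate by $w_{jM}$ of $[o,w_{jM}^{-1}w_{(j+1)M}(o)]$. The increments $w_{jM}^{-1}w_{(j+1)M}$ are independent and distributed as $w_M$. So if some property of an increment has probability at most $\pi\le1$, the probability that at least $\kappa n/M$ blocks have it is at most
\begin{equation}\label{E:blocks}
(2\pi^\kappa)^{n/M}.
\end{equation}

Call a block {\em fast} if $u_{(j+1)M}-u_{jM}\ge0.9VM$. Suppose $M$ exceeds a constant depending only on the walk. Then the geodesic of a fast block has a subsegment close to $\ax[u_{jM},u_{(j+1)M}]$. Also, $u$ increases by at most $2JM$ across any block, and across the remainder of $[0,n]$. If there are $F$ fast blocks and $n$ is large, it follows that
\[ 0.96Vn\le u_n-u_0\le2JM(F+1)+0.9Vn, \]
so $F+1\ge3\kappa n/M$. Therefore
\begin{equation}\label{E:fast}
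\mbox{if $M\le\kappa n$, then at least $\kappa n/M$ of the $M$--blocks are fast.}
\end{equation}

By Lemma~\ref{L:self}, there are $c_0>0$ and $M_0$ so that for $M\ge M_0$, the probability $\pi_M$ that $[o,w_M(o)]$ has a $(VM/28,C)$--self-match satisfies $2\pi_M^\kappa\le e^{-c_0M}$. Enlarge $M_0$ so that the previous paragraph applies to all $M\ge M_0$. Fix $D_0\ge\max\{VM_0,K_1\}$, large compared to the uniform constants.

Suppose now that a power of $w_n$ is Penner of span $D$, and put $M=\lceil6D/V\rceil$. If $D>D_0$, then $M\ge M_0$ and $6D\le VM\le7D$. We show that each of the following three cases is contained in a negligible event.

\medskip\noindent{\bf Case 1:} $D\le D_0$. Let $L$ be given by Proposition~\ref{P:closing} for $C$ and $D_0$. Call an $M_1$--block {\em typical} if its geodesic has length at most $1.1VM_1$ and the middle half of that geodesic has an $(L+C,K_0)$--match with $\ax_h$. By Proposition~\ref{P:walk}, we can fix a large $M_1\ge M_0$ so that the probability $\pi$ of not being typical satisfies $2\pi^\kappa\le\frac12$.

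Suppose a block were both typical and fast. Up to uniform additive errors, its geodesic has length at least $0.9VM_1$ and is close to $\ax$ outside two end segments of total length at most $0.2VM_1$. Since $0.2<0.9/4$ and $M_1$ is large, its middle half is close to a subsegment of $\ax$. Then $\ax$ and $\ax_h$ have an $(L,C)$--match, which is impossible. So no fast block is typical. By \eqref{E:blocks} and \eqref{E:fast}, this case has probability at most $2^{-n/M_1}$ for large $n$.

\medskip\noindent{\bf Case 2:} $D>D_0$ and $M\le\kappa n$. Let $s_k$ and $\theta_k$ be as in Proposition~\ref{P:folds}. The geodesic of a fast $M$--block follows $\ax$ along a parameter interval of length at least $5D$, and this interval contains $[s_k-D,s_k+D]$ for some $k$. The multitwist $\theta_k$ carries $\ax[s_k-D,s_k-D/2]$ close to $\ax[s_k+D/2,s_k+D]$. Hence the geodesic of every fast block has a $(D/4,C)$--self-match, and $D/4\ge VM/28$. By \eqref{E:blocks} and \eqref{E:fast}, this has probability at most $e^{-c_0n}$ for each value of $M$. There are at most $n$ values.

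\medskip\noindent{\bf Case 3:} $D>D_0$ and $M>\kappa n$. Put $D'=\kappa Vn/7$, so that $D'\le D$ and $D'<\tau$. For $0\le r\le D'$, the multitwist $\theta_0$ moves $\ax(s_0-r)$ close to $\ax(s_0+r)$. Cut $[0,D']$ at the values of $r$ for which $s_0-r$ or $s_0+r$ is congruent to $u_0$ modulo $\tau$. There are at most two cuts, so some piece has length at least $D'/3$. Composing $\theta_0$ on both sides with powers of $w_n$, we obtain $g\in\Mod(S)$, a number $z$, and an interval $I$ of length $D'/3$ with the following properties: both $I$ and $z-I$ lie in $[u_0,u_0+\tau]$, and $g(\ax(s))$ is close to $\ax(z-s)$ for $s\in I$.

One of the two outer thirds $I'$ of $I$ is at distance at least $D'/18$ from $z/2$. So $I'$ and $z-I'$ have length $D'/9$ and are at least $D'/9$ apart. Since $[o,w_n(o)]$ has a subsegment close to $\ax[u_0,u_0+\tau]$, it has a $(D'/10,C)$--self-match when $n$ is large. This is negligible by Lemma~\ref{L:self}.
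\end{proof}

\subsection{Quadratic stretch factors}

\begin{proof}[Proof of part (2)]
Let $a$ and $b$ be vertices of $\ax_h$ at distance $L\ge3$, to be chosen below, and let $I$ be the segment of $\ax_h$ between them. These curves fill, so Section~\ref{S:Thurston} applies with $v_a=v_b=1$ and $\nu=i(a,b)\ge2$. Let $m\ge2$ and $F=T_a^mT_b^m$. By \eqref{E:trace}, $\lambda(F)$ is a quadratic unit.

Set $\beta_0=b$, $\beta_1=a$, and $\beta_{j+2}=F(\beta_j)$ for $j\in\Z$. As in \cite[Lemma 4.1]{LR}, each triple of consecutive curves has the form
\[ (\beta_{j-1},\beta_j,\beta_{j+1})=g_j\big(c',c,T_c^m(c')\big),\qquad\{c,c'\}=\{a,b\},\quad g_j\in\Mod(S). \]
Explicitly, $g_1=1$, $g_2=T_a^m$, and $g_{j+2}=Fg_j$. In the coordinates \eqref{E:coords}, the curves $a$ and $b$ have holonomies $(\nu,-\epsilon\nu)$ and $(-\epsilon\nu,\nu)$, and the area is $\nu(1-\epsilon^2)$. After scaling to unit area,
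\[ p(\beta_j)q(\beta_j)=\frac{\nu}{\sqrt{m^2\nu^2-4}}<1,\qquad t(\beta_j)=(j-\tfrac12)\log\epsilon^{-1}. \]
By Proposition~\ref{P:MM}, there is a nondecreasing sequence $r_j$ with $d(\beta_j,\ax_F(r_j))\le K$. Thus $r_{j+1}-r_j\ge L-2K$, and for a uniform $C_1$, the segments $\ax_F[r_{j-1},r_j]$ and $\ax_F[r_j,r_{j+1}]$ are within Hausdorff distance $C_1$ of $g_j(I)$ and $g_jT_c^m(I)$, respectively.

Let $W$ be given by Proposition~\ref{P:WPD} for the constant $C_1+K_1$. Using Proposition~\ref{P:closing}, fix $L\ge3W+2K$ so large that no Penner map of span at most $\max\{2W,K_1\}$ has an axis with an $(L-2K,C_1)$--match with $\ax_h$. This fixes $a$ and $b$, independently of $m$.

Suppose a power of $F$ is Penner. Its span must exceed $\max\{2W,K_1\}$. Proposition~\ref{P:folds} gives a number $s$ and a {\em negative} multitwist $\theta$ which moves $\ax_F(s-r)$ to within $K_1$ of $\ax_F(s+r)$ for $0\le r\le2W$.

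If $[s-W,s+W]$ were contained in some $[r_{j-1},r_j]$, then $\ax_F(s)$, $\ax_F(s-W)$, and their images under $\theta$ would lie within $C_1+K_1$ of $g_j(\ax_h)$. Proposition~\ref{P:WPD} would give $g_j^{-1}\theta g_j\in E(h)$. This is impossible, since the elements of infinite order in $E(h)$ are pseudo-Anosov.

Therefore $|s-r_j|<W$ for some $j$. The points $\ax_F(s-W)$ and $\ax_F(s-2W)$ now lie within $C_1$ of $g_j(\ax_h)$, and their images under $\theta$ lie within $C_1+K_1$ of $g_jT_c^m(\ax_h)$. By Proposition~\ref{P:WPD},
\[ g=T_c^{-m}g_j^{-1}\theta g_j\in E(h). \]
Furthermore, $d(c,g(c))=d(\beta_j,\theta(\beta_j))\le2(W+K)+K_1$. As $\langle h\rangle$ has finite index in $E(h)$ and $\tau(h)>0$, the pair $(c,g)$ belongs to a finite set that does not depend on $m$. But $T_c^mg=g_j^{-1}\theta g_j$ is a negative multitwist, so Lemma~\ref{L:sign} leaves only finitely many possibilities for $m$.
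\end{proof}

\subsection{A commensurability class with no Penner map}

Take twelve squares. Glue the right side of square $j$ to the left side of square $\mathsf r(j)$, and its top to the bottom of square $\mathsf u(j)$, where
\begin{align*}
\mathsf r&=(1\ 4)(2\ 5\ 3\ 6)(7\ 10)(8\ 11\ 9\ 12),\\
\mathsf u&=(2\ 7)(1\ 9\ 3\ 8)(4\ 10)(5\ 11\ 6\ 12).
\end{align*}
These permutations act on the triples $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$, $\{10,11,12\}$ as the two generators of $(\Z/2)^2$ act on that group. Composing from right to left,
\begin{equation}\label{E:diagonals}
\begin{aligned}
\mathsf{ur}&=(1\ 10\ 2\ 11\ 3\ 12)(4\ 9\ 5\ 8\ 6\ 7),\\
\mathsf{ru}&=(1\ 12\ 3\ 11\ 2\ 10)(4\ 7\ 5\ 9\ 6\ 8),\\
\mathsf u^{-1}\mathsf r&=(1\ 10\ 2\ 12\ 3\ 11)(4\ 8\ 5\ 9\ 6\ 7).
\end{aligned}
\end{equation}
Since $\mathsf{ur}(j)\ne\mathsf{ru}(j)$ for every $j$, the commutator is a $3$--cycle on each triple. So there are four vertices, each of angle $6\pi$, and the surface has genus $5$.

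Let $A=a_1\cup\cdots\cup a_4$ and $B=b_1\cup\cdots\cup b_4$ consist of the horizontal and vertical core curves, ordered as the cycles of $\mathsf r$ and $\mathsf u$ are. They fill, and
\[ (i(a_j,b_k))=\begin{pmatrix}0&1&1&0\\1&1&0&2\\1&0&1&0\\0&2&0&2\end{pmatrix}. \]
The characteristic polynomial of this symmetric matrix is $x(x^3-4x^2-x+8)$. The cubic factor has a root in each of $(-2,-1)$, $(1,2)$, and $(3,4)$, so it is irreducible. Its largest root $\nu$ has the positive eigenvector
\begin{equation}\label{E:vector}
(\nu-1,\ \nu^2-\nu-1,\ 1,\ \nu^2-3).
\end{equation}
Let $Y$ be the translation surface of Section~\ref{S:Thurston}, with both heights and widths given by \eqref{E:vector}. A {\em translation covering} is a branched covering that is a translation in preferred coordinates. The next proof adapts the arguments of \cite[Lemma 3.2 and Corollary 4.4]{LR}.

\begin{lemma}\label{L:primitive}
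Every translation covering $\phi\colon Y\to Y_0$ has degree one.
\end{lemma}

\begin{proof}
By \eqref{E:vector}, the circumferences of the four horizontal cylinders of $Y$ have pairwise irrational ratios. In particular $Y_0$ is not a torus. Let $\alpha$ be a generic closed leaf in the cylinder of $a_1$. Every component of $\phi^{-1}(\phi(\alpha))$ is a closed horizontal leaf whose length is a rational multiple of that of $\alpha$, so it lies in the same cylinder. If there were two components, the annulus between them would close up to a torus mapping onto $Y_0$ by a local isometry, which is impossible. Thus $\phi^{-1}(\phi(\alpha))=\alpha$. The same holds for a generic closed leaf $\beta$ in the cylinder of $b_2$. The single point $\alpha\cap\beta$ is then an entire fiber of $\phi$, and $\phi$ is unbranched there.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $F_m=T_A^mT_B^m$ with $m\ge2$. All conjugates of $m^2\nu^2-2$ are real and greater than $2$, so $\lambda(F_m)$ is totally real by \eqref{E:trace}.

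We check the hypotheses of Proposition~\ref{P:no strip}. All vertices of $Y$ are cone points. A nonsingular closed geodesic that is neither horizontal nor vertical spells a cyclic word in $\mathsf r$ and $\mathsf v$, where $\mathsf v$ is $\mathsf u$ or $\mathsf u^{-1}$ according to the sign of its slope, and the corresponding permutation has a fixed point. The action on triples shows that each letter occurs a positive even number of times. If one letter occurs at least four times, choose two cyclically consecutive occurrences of the other with at most half of the first letter's occurrences between them. This exhibits $\mathsf{rrvv}$ as a cyclic subsequence. Otherwise the word is $\mathsf{rrvv}$ or $(\mathsf{vr})^2$, and the latter has no fixed point by \eqref{E:diagonals}. So for large $m$, $X_{F_m}$ has no ascending strip.

Suppose that for such an $m$, the map $F_m$ is commensurable with a Penner map $f$. After applying a positive diagonal matrix to $X_f$, the structures $X_f$ and $X_{F_m}$ pull back to the same structure on a common branched cover $Z$. This is a translation surface, since $X_{F_m}$ is one. Let $\widehat X$ be $X_f$ if its foliations are orientable, and the orientation double cover of its foliations otherwise. Then $Z\to X_f$ factors through a translation covering $Z\to\widehat X$. By Proposition~\ref{P:Penner}(i), $X_f$ contains strips of both types. They lift to $\widehat X$, because a strip has trivial linear holonomy.

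M\"oller \cite[Theorem 2.6]{Mol} proved that every translation surface is a translation cover of a primitive one, meaning one that covers no translation surface of smaller genus, and that this primitive surface is unique when it has genus greater than one. The surface $X_{F_m}$ is a linear image of $Y$, so it is primitive by Lemma~\ref{L:primitive}. Applying uniqueness to $Z$, we find that the primitive surface covered by $\widehat X$ is $X_{F_m}$. A translation covering sends nonsingular points to nonsingular points. Hence an ascending strip in $\widehat X$ projects to an ascending strip in $X_{F_m}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} H. Baik, I. Choi, and D. M. Kim, {\em Topological entropy of pseudo-Anosov maps from a typical Thurston's construction}, arXiv:2006.10420.

\bibitem{BF} M. Bestvina and K. Fujiwara, {\em Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. {\bf 6} (2002).

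\bibitem{BMSS} A. Boulanger, P. Mathieu, C. Sert, and A. Sisto, {\em Large deviations for random walks on Gromov-hyperbolic spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023).

\bibitem{Bow} B. H. Bowditch, {\em Tight geodesics in the curve complex}, Invent. Math. {\bf 171} (2008).

\bibitem{CM} D. Calegari and J. Maher, {\em Statistics and compression of scl}, Ergodic Theory Dynam. Systems {\bf 35} (2015).

\bibitem{DL} P. Dehornoy and L. Liechti, {\em Divide monodromies and antitwists on surfaces}, arXiv:1910.00851.

\bibitem{DU} V. Delecroix and C. Ulcigrai, {\em Diagonal changes for surfaces in hyperelliptic components}, Geom. Dedicata {\bf 176} (2015).

\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GM} V. Gadre and J. Maher, {\em The stratum of random mapping classes}, Ergodic Theory Dynam. Systems {\bf 38} (2018).

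\bibitem{Kla} E. Klarreich, {\em The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. {\bf 16} (2022).

\bibitem{LR} C. J. Leininger and A. W. Reid, {\em Pseudo-Anosov homeomorphisms not arising from branched covers}, Groups Geom. Dyn. {\bf 14} (2020). Numbering follows the arXiv version of November 2017.

\bibitem{MS} J. Maher and A. Sisto, {\em Random subgroups of acylindrically hyperbolic groups and random covering results}, Int. Math. Res. Not. (2019). Numbering follows arXiv:1701.00253.

\bibitem{MT} J. Maher and G. Tiozzo, {\em Random walks, WPD actions, and the Cremona group}, Proc. Lond. Math. Soc. {\bf 123} (2021).

\bibitem{MM} H. A. Masur and Y. N. Minsky, {\em Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. {\bf 138} (1999).

\bibitem{Mol} M. M\"oller, {\em Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. {\bf 165} (2006).

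\bibitem{Pen} R. C. Penner, {\em A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. {\bf 310} (1988), 179--197.

\bibitem{SS} H. Shin and B. Strenner, {\em Pseudo-Anosov mapping classes not arising from Penner's construction}, Geom. Topol. {\bf 19} (2015), 3645--3656.

\bibitem{Thu} W. P. Thurston, {\em On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. {\bf 19} (1988), 417--431.

\bibitem{Ver} Y. Verberne, {\em A construction of pseudo-Anosov homeomorphisms using positive twists}, Algebr. Geom. Topol. {\bf 23} (2023), 1601--1639.

\end{thebibliography}

\end{document}
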